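\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}\nc{\sssec}{\subsubsection}\nc{\on}{\operatorname}
\nc{\Shv}{\on{Shv}}\nc{\uShv}{\underline{\on{Shv}}}\nc{\uHom}{\underline{\on{Hom}}}
\nc{\AGCat}{\on{AGCat}}\nc{\DGCat}{\on{DGCat}}\nc{\Hom}{\on{Hom}}\nc{\Fun}{\on{Fun}}
\nc{\Tr}{\on{Tr}}\nc{\Frob}{\on{Frob}}\nc{\Funct}{\mathsf{Funct}}\nc{\Var}{\mathsf{Var}}
\nc{\co}{{\on{co}}}\nc{\pt}{\on{pt}}\nc{\un}{\mathsf{un}}\nc{\one}{\mathbf 1}
\nc{\CY}{\mathcal Y}\nc{\CS}{\mathcal S}\nc{\bC}{\mathbf C}\nc{\bD}{\mathbf D}\nc{\bL}{\mathbf L}
\nc{\BA}{\mathbb A}\nc{\BP}{\mathbb P}\nc{\Gm}{\mathbb G_m}\nc{\Fq}{\mathbb F_q}\nc{\Fl}{\mathbb F_\ell}
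\nc{\sP}{\mathsf P}\nc{\sQ}{\mathsf Q}\nc{\ol}{\overline}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Dualizability and trace in AGCat]{Dualizability and the trace of Frobenius in $\AGCat$:\\ non-quasi-compact stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for $\ell$-adic sheaves on a locally AG tame algebraic stack to form a dualizable object of the 2-category $\AGCat$ of Gaitsgory, Rozenblyum and Varshavsky. We show that whenever this object is dualizable, the trace of Frobenius on it is the space of finitely supported functions on the set of rational points.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\ssec{What is proved here?}

\sssec{}
In \cite{GRV}, Gaitsgory, Rozenblyum and Varshavsky attach to a prestack $\CY$ an object $\uShv(\CY)$ of a symmetric monoidal 2-category $\AGCat$. Their main result concerns \emph{AG tame} prestacks. For these, $\uShv(\CY)$ is dualizable and self-dual, it satisfies the K\"unneth formula, and the trace of a kernel is computed by restricting it to the diagonal. For an AG tame algebraic stack defined over $\Fq$, they deduce that the trace of Frobenius is the space of functions on $\CY(\Fq)$.

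Tameness forces the irreducible components of an algebraic stack to be quasi-compact (Proposition \ref{p:tame}), so it excludes, for instance, $\on{Bun}_G$. We replace it by the exact condition for dualizability.

\sssec{}
Let $\CY$ be an algebraic stack locally of finite type, and let $V\subset\CY$ be open. An object of $\Shv(\CS\times\CY)$ is \emph{bounded by $V$} if its $*$-restriction to $\CS\times(\CY-V)$ is zero. Write $\jmath$ for the embedding $\Gm\to\BA^1$.

We call $\CY$ \emph{almost truncatable} if every quasi-compact open $V$ is contained in a quasi-compact open $V^+$ such that
$$(\jmath\times\on{id})_*:\Shv(\Gm\times\CY)\to\Shv(\BA^1\times\CY)$$
takes objects bounded by $V$ to objects bounded by $V^+$. Informally, one-parameter families of sheaves on $V$ cannot degenerate arbitrarily far from $V$.

\sssec{}
We call $\CY$ \emph{locally AG tame} if its diagonal is schematic and its quasi-compact opens are AG tame. This holds if $\CY$ has affine diagonal and is locally the quotient of a scheme by a linear algebraic group \cite[Theorem F.2.8]{AGKRRV1}. According to \cite[Conjecture F.2.7]{AGKRRV1}, the quotient hypothesis is superfluous.

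\begin{thm}\label{t:A}
Let $\CY$ be an algebraic stack.

\smallskip\noindent{\em(a)} If $\uShv(\CY)$ is dualizable, then $\CY$ is almost truncatable.

\smallskip\noindent{\em(b)} If $\CY$ is locally AG tame and almost truncatable, then $\uShv(\CY)$ is dualizable.
\end{thm}

Dualizability brings with it the K\"unneth formula against every prestack, an identification of the dual with $\uShv(\CY)_\co$, and a formula for the trace of every endomorphism (Proposition \ref{p:formal}). That formula does not by itself evaluate the trace of Frobenius. This is our second result.

\begin{thm}\label{t:B}
Let $\CY$ be a locally AG tame algebraic stack over $\ol{\mathbb F}_q$, defined over $\Fq$, such that $\uShv(\CY)$ is dualizable. Then the local term map is an isomorphism
$$\Tr(\Frob_*,\uShv(\CY))\simeq\Funct_c(\CY(\Fq),\ol{\mathbb Q}_\ell)$$
onto the space of finitely supported functions.
\end{thm}

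For prestacks that are not algebraic stacks we obtain Proposition \ref{p:formal}, but no criterion for dualizability.

\ssec{What was known?}

\sssec{}
Truncatable stacks were introduced by Drinfeld and Gaitsgory \cite{DG}, who showed that $\on{Bun}_G$ is one. On such a stack one can take $V^+=V$ for a cofinal family of $V$. Kernels on truncatable stacks in the constructible setting are studied in \cite[Appendix C]{AGKRRV2}, and that case of Theorem \ref{t:A}(b) is essentially contained there. An almost truncatable stack need be neither truncatable nor tame (Sect.~\ref{sss:ex}).

\sssec{}
In the negative direction there are examples for D-modules: a smooth scheme on which compact generation fails \cite{DG}, and stacks of bundles with level structure on which dualizability fails \cite{Ka}. We are not aware of an earlier necessary and sufficient condition.

\sssec{}
For quasi-compact $\CY$, Theorem \ref{t:B} is \cite[Corollary 5.5.3]{GRV}. For $\on{Bun}_G$, the space $\Funct_c$ is also the trace of Frobenius, taken in $\DGCat$, on the subcategory of sheaves with nilpotent singular support \cite{AGKRRV3}. That is a different statement, and we do not use it.

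\ssec{How do the proofs go?}

\sssec{}
For Theorem \ref{t:A}(a) we adapt to $\AGCat$ the familiar fact that a dualizable category is a retract of a compactly generated one \cite[Proposition D.7.3.1]{Lu}. This bounds the degeneration of each single sheaf. To make the bound uniform, we tensor with an auxiliary object in which all test sheaves together form one compact object.

\sssec{}
The difficulty in Theorem \ref{t:B} is that a class in the trace might vanish on every quasi-compact open without being zero. We move a given class off one stratum at a time, using a blow-up that separates the graph of Frobenius from the diagonal. This device goes back to Pink \cite{Pi}; see also \cite{Va,GV}.

Each move leaves an error term, which may lie further out in $\CY$. We attach to a kernel an integer, its \emph{variation}, and show that the error term has smaller variation. So the process terminates. The tool here is the theory of nearby cycles over general bases, due to Orgogozo \cite{Or}, in the form given by Hansen and Scholze \cite{HS}.

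\ssec{Organization}

Sect.~\ref{s:nec} proves Theorem \ref{t:A}(a). Sect.~\ref{s:suff} proves Theorem \ref{t:A}(b) and gives examples. Sect.~\ref{s:var} develops the notion of variation, and Sect.~\ref{s:Frob} uses it to prove Theorem \ref{t:B}.

\ssec{Conventions}

\sssec{}
We keep the conventions of \cite{GRV}. The ground field $k$ is algebraically closed and schemes are separated of finite type. Algebraic stacks are quasi-separated and locally of finite type. Put $\Lambda=\ol{\mathbb Q}_\ell$. A subscript indicates the variable in which a functor acts: $h_{1*}=(h\times\on{id})_*$, $h_2^!=(\on{id}\times h)^!$, and so on.

\sssec{}
An object $\bC\in\AGCat$ consists of DG categories $\bC(S)$, for schemes $S$, and functors $[a]:\bC(S)\to\bC(S')$, for $a\in\Shv(S\times S')$. Limits and colimits are computed value-wise, and $(\uShv(X)\otimes\bC)(S)=\bC(X\times S)$. We write $\Fun(\bC,\bD)=\uHom(\bC,\bD)(\pt)$. For a prestack,
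$$\uShv(\CY)=\lim_{X\to\CY}\uShv(X),\qquad \uShv(\CY)_\co=\colim_{X\to\CY}\uShv(X),$$
along $!$-pullbacks and $*$-pushforwards respectively. If the transition functors in a limit of DG categories have left adjoints, the limit is also the colimit along these adjoints \cite[Chapter 1, Proposition 2.5.7]{GR}.

\sssec{}\label{sss:compact}
For an algebraic stack, $\Shv(\CY)$ is compactly generated by the objects $f_!F$, with $f:X\to\CY$ and $F$ constructible. Its compact objects are the $!$-extensions of compact objects on quasi-compact opens.

Let $\CY$ be locally AG tame. On products of schemes and quasi-compact opens of $\CY$, Verdier duality preserves compactness \cite[Propositions 3.6.11 and 4.6.4]{GRV}. The same then holds on their locally closed substacks. For a schematic map $f$ between such stacks, $f_!$ and $f^*$ preserve compactness because their right adjoints are continuous. By duality, so do $f_*$ and $f^!$.

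\sssec{}\label{sss:Deligne}
We use three facts from \cite[1.9, 2.13 and Appendice 2.10]{De} on constructible complexes on schemes over a base $B$.
\begin{itemize}
\item A given $*$-pushforward commutes with base change over a dense open of $B$.
\item A given complex is universally locally acyclic (ULA) over a dense open of $B$.
\item If $c$ is ULA over $B$, then exterior product over $B$ with $c$ commutes with $*$-pushforward along maps of $B$-schemes, and hence also with $!$-pullback.
\end{itemize}

\section{What dualizability implies}\label{s:nec}

No tameness assumption is made in this section.

\ssec{The dual and the trace}

\begin{prop}\label{p:formal}
Let $\CY$ be a prestack such that $\uShv(\CY)$ is dualizable.

\smallskip\noindent{\em(a)} Its dual is $\uShv(\CY)_\co$, and $\uShv(\CY)\otimes\uShv(\CY')\simeq\uShv(\CY\times\CY')$ for every prestack $\CY'$.

\smallskip\noindent{\em(b)} Its category of endomorphisms is
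$$\bL:=(\uShv(\CY)_\co\otimes\uShv(\CY))(\pt)\simeq\colim_{f:X\to\CY}\Shv(X\times\CY).$$
The trace is the continuous functor on $\bL$ given on $\Shv(X\times\CY)$ by $K\mapsto\on{C}^\cdot(X,\on{Graph}_f^!K)$.
\end{prop}

\begin{proof}
By \cite[Corollary 3.5.7]{GRV}, $\uShv(\CY)\simeq\uHom(\uShv(\CY)_\co,\one)$. The resulting pairing defines a map
$$\uShv(\CY)_\co\to\uHom(\uShv(\CY),\one).$$
By ambidexterity \cite[Proposition 4.1.5]{GRV}, the value of the target on $S$ is $\Shv(\CY\times S)^\vee$. The value of the source is the compactly generated category $\Shv(\CY\times S)_\co$, whose dual under this pairing is $\Shv(\CY\times S)$ by \cite[Sect. 4.3.6]{GRV}. So the map is an isomorphism. The K\"unneth formula is \cite[Proposition 3.5.4]{GRV}.

Point (b) follows, since the pairing restricted to $\uShv(X)\otimes\uShv(\CY)$ is $\on{id}\otimes f^!$ followed by the counit of $\uShv(X)$.
\end{proof}

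\ssec{Finitary objects}

\sssec{}\label{sss:finitary}
Call $\bC\in\AGCat$ \emph{finitary} if each $\bC(S)$ is compactly generated and $[a]$ preserves compactness for every constructible $a$. Constructible kernels are closed under convolution. Hence a system of small DG categories on which they act gives, by ind-completion, a finitary object.

A tensor product of finitary objects is finitary. Indeed, the Bousfield--Kan formula \cite[Sect. B.3]{GRV} writes $(\bD\otimes\bC)(S)$, compatibly with the functors $[a]$, as a colimit of the categories
$$\bD(S_n)\otimes\Shv(S_n\times S_{n-1})\otimes\cdots\otimes\Shv(S_1\times S_0)\otimes\bC(S_0\times S)$$
along functors that preserve compactness.

\begin{lem}\label{l:finitary}
A dualizable object $\bC\in\AGCat$ with compactly generated values is finitary.
\end{lem}

\begin{proof}
Choose an uncountable regular cardinal $\kappa$ such that $[a]$ preserves $\kappa$-compact objects for all constructible $a$. Then $\widehat\bC(S):=\on{Ind}(\bC(S)^\kappa)$ is a finitary object. Taking colimits defines a map $r:\widehat\bC\to\bC$, which is value-wise a localization. So $\bC$ is the cofiber of $\ker(r)\to\widehat\bC$.

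By dualizability, $\Fun(\bC,-)$ preserves cofibers. In $\DGCat$ the map to a cofiber is essentially surjective. Hence $r$ has a section $s$.

Let $c\in\bC(S)$ be compact, and let $[a]^R$ be the continuous right adjoint of $[a]$ on $\widehat\bC$. Consider the maps
$$\Hom([a]c,M)\to\Hom(c,r[a]^Rs(M))\to\Hom([a]c,M).$$
The first applies $s$, the adjunction, and $r$. The second applies $[a]$ and composes with
$$[a]r[a]^Rs\simeq r[a][a]^Rs\to rs\simeq\on{Id}.$$
Their composite is the identity. Thus $\Hom([a]c,-)$ is a retract of a functor that commutes with direct sums, and $[a]c$ is compact.
\end{proof}

\ssec{Proof of Theorem \ref{t:A}(a)}

\sssec{}
Let $\bC=\uShv(\CY)$ be dualizable. Given $V$, choose a smooth map $f:X\to\CY$ with image $V$. Let $(F_m)_{m\in I}$ list the constructible complexes on $\Gm\times X$ up to isomorphism. Define a finitary object by
$$\bD(S):=\on{Ind}\Bigl(\prod_{m\in I}\Shv(S)^c\Bigr).$$
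By Lemma \ref{l:finitary} and Sect.~\ref{sss:finitary}, $\bD\otimes\bC$ is finitary. By Proposition \ref{p:formal}(a), it is isomorphic to $\uHom(\uShv(\CY)_\co,\bD)$, so
$$(\bD\otimes\bC)(S)\simeq\lim_{g:X'\to\CY}\bD(S\times X').$$

The transition functors have left adjoints, given on compact objects by coordinate-wise $!$-pushforward. So the limit is compactly generated by the objects $\on{ins}_g(d)$, where $d=(d_m)$ is compact and $\on{ins}_g$ is left adjoint to evaluation. Each $m$ splits off a direct summand $\one$ from $\bD$, and hence a summand $\bC$ from $\bD\otimes\bC$. The corresponding component of $\on{ins}_g(d)$ is $g_{2!}(d_m)$.

\sssec{}
The object $\jmath_*\on{ins}_f((F_m)_m)$ of $(\bD\otimes\bC)(\BA^1)$ is compact. It therefore lies in the thick subcategory generated by finitely many $\on{ins}_g(d)$. Let $V^+\supset V$ be a quasi-compact open containing the images of these finitely many maps $g$.

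Taking components, we see that $\jmath_{1*}f_{2!}(F_m)$ is bounded by $V^+$ for all $m$. The objects $f_{2!}(F_m)$ generate under colimits all objects bounded by $V$. \qed

\section{Kernels on almost truncatable stacks}\label{s:suff}

In this section we prove Theorem \ref{t:A}(b) by describing the compact objects of $\bL$.

\ssec{From one parameter to many}

\begin{lem}\label{l:many}
Let $\CY$ be almost truncatable, and let $h:\CS\to\CS'$ be a schematic map of algebraic stacks. Then $h_{1*}$ and $h_1^!$ take objects bounded by $V$ to objects bounded by $V^+$.
\end{lem}

\begin{proof}
By smooth base change and continuity, we may assume that $h$ is a map of schemes and that the object $K$ is constructible. The functors $h_{1!}$ and $h_1^*$ preserve the property of being bounded by $V$. By Nagata's theorem and the localization triangle, it remains to treat $*$-pushforward along an open embedding.

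By Mayer--Vietoris we may take it to be a principal open in an affine scheme. Embed the latter in $\BA^1\times\BA^n$, with the given function as first coordinate, and extend by zero to $\BP^n$. This reduces us to the embedding $\Gm\times\BP^n\to\BA^1\times\BP^n$.

Let $y\notin V^+$ be a $k$-point, and let $N$ be the $*$-restriction of $\jmath_*K$ to $0\times\BP^n\times y$. Suppose $N\ne0$, with support of dimension $d$. A general linear subspace $P\subset\BP^n$ of codimension $d$ meets the support in a non-empty finite set of points, at which the stalks of $N$ are non-zero. Thus $\on{C}^\cdot(P,N|_P)\neq0$.

For general $P$, the functor $\jmath_*$ applied to $K$ commutes with restriction to $P$, on a smooth chart of $\CY$ through $y$. To see this, use smooth base change to the incidence variety, and then generic base change over the Grassmannian. So $\on{C}^\cdot(P,N|_P)$ is the stalk at $(0,y)$ of $\jmath_*K'$, where $K'\in\Shv(\Gm\times\CY)$ is the pushforward of $K|_P$ along $P$. Since $K'$ is bounded by $V$, this stalk is zero, a contradiction.
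\end{proof}

\ssec{Finite kernels}

In this subsection and the next, $\CY$ is locally AG tame and almost truncatable. We denote by $u:U\to\CY$ and $v:V\to\CY$ quasi-compact opens.

\sssec{}
Call $K\in\Shv(\CY\times\CY)$ a \emph{finite kernel} if its restriction to every $U\times U$ is compact, and $i_1^!K=0=i_2^*K$, where $i$ is the embedding of the complement of some quasi-compact open. Verdier duality followed by the swap of the factors preserves this class.

\begin{lem}\label{l:finite}
For compact $M\in\Shv(U\times V)$, the kernels $u_{1*}v_{2!}M$ and $v_{2!}u_{1*}M$ are finite. For any closed embedding $i:Z\to\CY$, the functors $i_{1*}i_1^!$ and $i_{2*}i_2^*$ preserve finite kernels.
\end{lem}

\begin{proof}
For $u_{1*}v_{2!}$ and $i_{1*}i_1^!$, combine Sect.~\ref{sss:compact} with Lemma \ref{l:many}. The other two cases follow by Verdier duality and the swap.
\end{proof}

\ssec{Proof of Theorem \ref{t:A}(b)}

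\sssec{}
Put $\bC=\uShv(\CY)$ and $\bC_\co=\uShv(\CY)_\co$. Then $\bC=\uHom(\bC_\co,\one)$, and $\bC_\co=\colim_U\uShv(U)$ along $*$-pushforwards. Each $\uShv(U)$ is self-dual and satisfies the K\"unneth formula \cite[Sect. 3.6]{GRV}. So the canonical functor $(\bC_\co\otimes\bC)(\pt)\to\Fun(\bC_\co,\bC_\co)$ is the restriction functor
\begin{equation}\label{e:swap}
\bL=\colim_U\Shv(U\times\CY)\longrightarrow\lim_V\bL_V,\qquad \bL_V:=\colim_U\Shv(U\times V).
\end{equation}

\sssec{}
In both colimits the transition functors are fully faithful and preserve compactness; for $\bL$ this is Lemma \ref{l:finite}. Hence $\bL$ is the ind-completion of the category of finite kernels. Likewise, $\bL_V$ is the ind-completion of the full subcategory of $\Shv(\CY\times V)$ formed by the $u_{1*}M$ with $M$ compact.

By Lemma \ref{l:finite}, $v_{2!}$ takes the latter objects to finite kernels. It therefore defines a fully faithful left adjoint of $\bL\to\bL_V$. Every finite kernel is in its image for some $V$. Thus $\bL$ is the colimit of the $\bL_V$ along the left adjoints, and \eqref{e:swap} is an equivalence.

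In particular, the identity of $\bC_\co$ comes from a map $\un:\one\to\bC_\co\otimes\uHom(\bC_\co,\one)$. This means that $\bC_\co$ is dualizable, with dual $\bC$ and unit $\un$ (see \cite[Sect. III.1]{LMS}). \qed

\sssec{}
We will need to know the maps into $\un\in\bL$. The continuous functor $\bL\to\Shv(\CY\times\CY)$ that extends the inclusion of finite kernels sends $\un$ to the kernel of the canonical map $\bC_\co\to\bC$, which is $\Delta_*\omega_\CY$. For finite $K$ it induces an isomorphism
\begin{equation}\label{e:unit}
\Hom_\bL(K,\un)\simeq\Hom(K,\Delta_*\omega_\CY).
\end{equation}
Indeed, write $K=v_{2!}u_{1*}M$ with $U\supset V$. The image of $\un$ in $\bL_V$ comes from $\Delta_*\omega_V\in\Shv(V\times V)$, by \cite[Proposition 3.7.2]{GRV}. So both sides are $\Hom(M,\Delta_*\omega_\CY|_{U\times V})$.

\ssec{Comparison with tameness}

\begin{prop}\label{p:tame}
For a locally AG tame stack $\CY$, the following are equivalent:

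\smallskip\noindent{\em(i)} $\CY$ is AG tame;

\noindent{\em(ii)} $\CY$ is tame;

\noindent{\em(iii)} the irreducible components of $\CY$ are quasi-compact.

\smallskip\noindent
If the diagonal is quasi-finite, they are also equivalent to the dualizability of $\uShv(\CY)$.
\end{prop}

\begin{proof}
Clearly (i) implies (ii). Under (ii), $f_*\Lambda$ is compact for every $f:X\to\CY$. Its stalks are non-zero on the closure of the image of $f$, so this closure is quasi-compact. This gives (iii).

Under (iii), each of $\CY\times S$ and $\CY\times\CY\times S$ is a filtered union of tame closed substacks. The limit of their categories of sheaves along $i^!$ is the colimit along $i_*$, and (i) follows.

Condition (i) implies dualizability by \cite[Theorem 3.6.2]{GRV}. Conversely, let $\CY$ be almost truncatable with quasi-finite diagonal. Let $T\to\CY$ be smooth, let $T_V$ be the preimage of $V$, and let $t$ be a $k$-point of the closure of $T_V$. Let $K$ be the $!$-pushforward of $\Lambda$ along the graph $T_V\to T_V\times\CY$; it is bounded by $V$. Consider the stalk at $(t,t)$ of its $*$-extension to $T\times\CY$.

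By Zariski's main theorem, $T\times_\CY T$ is open in a scheme finite over $T\times T$. So this stalk has as a direct summand the stalk at $(t,t,\on{id})$ of the $*$-extension of $\Lambda$ from $T_V\times_\CY T$, which is non-zero. By Lemma \ref{l:many}, $V^+$ contains the closure of $V$, whence (iii).
\end{proof}

\sssec{Examples}\label{sss:ex}

(1) For reductive $G$, the stack $\on{Bun}_G$ is truncatable, so Theorems \ref{t:A} and \ref{t:B} apply to it. It is not tame unless $G$ is a torus.

\smallskip

(2) An infinite chain $C$ of projective lines is tame. By the proof above, no non-empty quasi-compact open of $C$ satisfies $V^+=V$. For $G$ not a torus, $\on{Bun}_G\times C$ is neither tame nor truncatable; for the latter, test on exterior products with $y_!\Lambda$, $y\in\on{Bun}_G(k)$. It is almost truncatable, by the K\"unneth formula and Theorem \ref{t:A}(a).

\smallskip

(3) For the stack $\mathfrak M_g$ of prestable curves of genus $g\ge2$, the object $\uShv(\mathfrak M_g)$ is not dualizable. Indeed, the open substack of semistable curves maps to the coarse moduli space $\ol M_g$. The constant sheaf on the graph of this map over $M_g$, extended by zero to $M_g\times\mathfrak M_g$, is bounded by the locus of smooth curves. Its $*$-extension to $\ol M_g\times\mathfrak M_g$ has a non-zero stalk over every semistable curve, and these curves form an unbounded family.

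\section{The variation of a kernel}\label{s:var}

In this section we measure the number of parameters needed to build a kernel, and show that two operations lower it. Until Sect.~\ref{ss:adic} we work in $D(-):=D^b_c(-,\Fl)$.

\ssec{Variation and limits}

\sssec{}
For $a\in D(S\times B)$ and $c\in D(B\times T)$, let $a\circ c\in D(S\times T)$ be the $!$-pushforward of $a\otimes c$ along $B$. Let $\Var_d(S,T)$ be the thick subcategory generated by all $a\circ c$ with $\dim B\le d$. Thus $\Var_{-1}=0$.

These subcategories are stable under $*$-pullback and $!$-pushforward in either variable. In particular, membership is Zariski-local on $S$ and on $T$.

By an \emph{operation} we mean a composite $w$ of functors of the form $h_{1*},h_{1!},h_1^*,h_1^!$.

\sssec{}\label{sss:HS}
Let $R\supset k$ be a valuation ring with algebraically closed fraction field $\Omega$ and residue field $\kappa$. By \cite[Theorem 1.7 and Proposition 1.8]{HS}, restriction is an equivalence from ULA complexes on $T_R$ to $D(T_\Omega)$, with inverse the $*$-extension. Moreover, every ULA complex on $T_R$ descends to a ULA complex over a finitely generated subalgebra of $R$.

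Let $\Psi_R:D(T_\Omega)\to D(T_\kappa)$ be the special fiber of the ULA extension. It is compatible with extensions of valuation rings.

A \emph{limit} of $c\in D(B\times T)$ is a complex $\Psi_R(c_\Omega)$, where $\Omega$ is an algebraic closure of the residue field of a point of $B$. The case $R=\Omega$ is allowed. A complex on $T_\kappa$ \emph{has at most $d$ parameters} if it is zero, or is defined over an algebraically closed subfield of $\kappa$ of transcendence degree $\le d$ over $k$.

\begin{prop}\label{p:limits}
Let $i:T'\to T$ be a closed embedding. Suppose that the $*$-restriction to $T'$ of every limit of $c$ has at most $d$ parameters. Then $i_2^*w(a\circ c)\in\Var_d$ for every $a$ and every operation $w$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\nu:B'\to B$ be a torsor under a finite group $G$, followed by a finite universal homeomorphism. We claim that $w(a\circ c)$ lies in the thick subcategory generated by $w(\nu^*a\circ\nu^*c)$.

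Regard finite $\Fl[G]$-modules as local systems on $B$, and put $\Phi(E)=w((a\otimes E)\circ c)$. This functor has bounded amplitude, and $\Phi(\Fl[G])=w(\nu^*a\circ\nu^*c)$. Truncating a free resolution gives triangles $P_n\to\Fl\to E_n[n]$, with $P_n$ a finite complex of free modules and $E_n$ a module. For $n\gg0$ the map $\Phi(\Fl)\to\Phi(E_n)[n]$ is zero, because $\on{RHom}(\Phi(\Fl),-)$ has bounded amplitude. So $\Phi(\Fl)$ is a retract of $\Phi(P_n)$.

If $B$ is integral, every finite normal extension of $k(B)$ comes from such a $\nu$ after shrinking $B$.

\smallskip
\emph{Step 2.} Suppose that all geometric fibers of $c$ have at most $d$ parameters. We claim that $a\circ c\in\Var_d$.

By Noetherian induction, we may assume that $B$ is integral and shrink it at will. If the generic fiber is zero there is nothing to prove. Otherwise, spreading it out gives $\nu$ as in Step 1, a map $\phi:B'\to B_1$ with $\dim B_1\le d$, and an isomorphism $\nu^*c\simeq\phi^*c_1$. Then $\nu^*a\circ\nu^*c\simeq(\phi_!\nu^*a)\circ c_1$ lies in $\Var_d$, and Step 1 applies.

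\smallskip
\emph{Step 3.} In general, we may again assume that $B$ is integral and shrink it. Let $\Omega$ be an algebraic closure of $k(B)$. By Sect.~\ref{sss:HS}, for each valuation ring $R$ of $\Omega$, the complex $c_\Omega$ has a ULA extension near the center of $R$ on some proper model of a finite extension of $k(B)$. The Riemann--Zariski space of $\Omega/k$ is quasi-compact. Hence we can find:
\begin{itemize}
\item a proper integral scheme $\ol B$ with a finite cover by non-empty opens $\ol B_\alpha$;
\item a dense open $B'\subset\bigcap_\alpha\ol B_\alpha$ with a map $\nu:B'\to B$ as in Step 1;
\item complexes $c_\alpha\in D(\ol B_\alpha\times T)$, ULA over $\ol B_\alpha$, that extend $\nu^*c$.
\end{itemize}

Let $\ol a$ and $\ol K$ be the extensions by zero of $\nu^*a$ and $\nu^*(a\otimes c)$ from $B'$ to $\ol B$. Over $\ol B_\alpha$ we have $\ol K\simeq\ol a\otimes c_\alpha$. So there, by Sect.~\ref{sss:Deligne},
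$$i^*w(\ol K)\simeq w(\ol a)\otimes i^*c_\alpha .$$
Every point of $\ol B$ is the center of a valuation of $\Omega$ whose residue field is algebraic over that of the point. Thus the geometric fibers of $c_\alpha$ are limits of $c$.

Since $\ol B$ is proper, $i_2^*w(\nu^*a\circ\nu^*c)$ is the pushforward of $i^*w(\ol K)$ along $\ol B$. Stratify $\ol B$ so that each stratum lies in some $\ol B_\alpha$. By Step 2, each stratum contributes an object of $\Var_d$. Step 1 finishes the proof.
\end{proof}

\begin{cor}\label{c:var}
Let $d\geq 0$, let $K\in\Var_d$, and let $w$ be an operation.

\smallskip\noindent{\em(a)} We have $w(K)\in\Var_d$.

\smallskip\noindent{\em(b)} If $i$ is a closed embedding and $i_2^*K\in\Var_{d-1}$, then $i_2^*w(K)\in\Var_{d-1}$.
\end{cor}

\begin{proof}
If $\dim B\le d$, the residue field of $R$ has transcendence degree $\le d$. This gives (a). For (b), let $j$ be the complementary open embedding. It suffices to show that $i_2^*w\,j_{2!}j_2^*$ sends $\Var_d$ to $\Var_{d-1}$. So we may take $K=a\circ c$ with $\dim B\le d$ and $i^*c=0$. A limit with $R=\Omega$ restricts to zero on $T'$. If $R\ne\Omega$, its residue field has transcendence degree $\le d-1$.
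\end{proof}

\ssec{The corner of a blow-up}

\sssec{}
For a coordinate $x$, write $\jmath_x$ and $i_x$ for the embeddings of $\{x\ne0\}$ and $\{x=0\}$. We denote $*$-pullbacks by substitution of variables. Let $N=N(f,g)$ be a complex on $(\Gm\times S)\times(\Gm\times T)$, where $f$ and $g$ are the coordinates on the two copies of $\Gm$. Set
$$\on{Cor}(N):=i_\lambda^!\,i_g^*\,\jmath_{g*}\,\jmath_{\lambda*}\,N(\lambda g,g)\in D(S\times T).$$

\sssec{}\label{sss:Verdier}
We use Verdier's theorem on specialization (\cite[Sect. 8]{Ve}; see also \cite[Sect. 3]{Va}). Let $F(z)$ be a constructible complex on $\BA^n\times X$. The theorem says that the nearby cycles of $F(\tau z)$ at $\tau=0$ have the same $*$-restriction to $\{z=0\}$ as $F$.

\begin{prop}\label{p:corner}
If $N\in\Var_d$ with $d\geq 0$, then $\on{Cor}(N)\in\Var_{d-1}$.
\end{prop}

\begin{proof}
\emph{Step 1.} Put $\ol N=\jmath_{f*}\jmath_{g!}N$, and consider on $\BA^1_y\times S\times T$ the complex
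$$G:=i_x^!\,i_\tau^*\,\jmath_{\tau*}\,\ol N(\tau x,\tau y).$$
Over $y\neq0$, the coordinates $\lambda=x/y$, $g=\tau y$ identify $G$ with $\Fl\boxtimes\on{Cor}(N)$.

The $!$-restriction of $\ol N$ to $\{f=g=0\}$ is zero. The functor $i_\tau^*\jmath_{\tau*}$ is the inertia cohomology of nearby cycles, and it commutes with Verdier duality up to a shift. Applying Sect.~\ref{sss:Verdier} to the dual of $\ol N$, we get $i_y^!G=0$.

So $G=\jmath_{y*}\Fl\boxtimes\on{Cor}(N)$, and $\on{Cor}(N)$ is a direct summand of $i_y^*G$. We will show that $i_y^*G\in\Var_{d-1}$.

\smallskip
\emph{Step 2.} We may assume that $N=a\circ c$ with $\dim B\le d$. Let $\ol c=\ol c(b,g)$ be the extension of $c$ by zero to $g=0$. Consider
$$S^+=\Gm^2\times S,\qquad B^+=B\times\Gm,\qquad T^+=\BA^2\times T,$$
with new coordinates $(x,\tau)$, $\theta$ and $(y,\tau')$ respectively. Writing $\delta$ for the constant sheaf on a closed subscheme, put
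$$a^+=\delta_{\tau=\theta}\otimes a(\tau x,b),\qquad c^+=\delta_{\tau'=\theta}\otimes\ol c(b,\theta y).$$
The operation $i_x^!i_\tau^*\jmath_{\tau*}\jmath_{x*}$ takes $a^+\circ c^+$ to $\delta_{\tau'=0}\otimes G$. By Proposition \ref{p:limits}, it suffices to show that every limit of $c^+$, restricted to $\{y=\tau'=0\}$, has at most $d-1$ parameters.

\smallskip
\emph{Step 3.} Let $(b,\theta)$ be a point of $B^+$, with $R\subset\Omega$ and $\kappa$ as in Sect.~\ref{sss:HS}. If $\theta$ is not in the maximal ideal of $R$, the limit vanishes along $\tau'=0$. Otherwise the restriction in question is
$$F=\Psi_R(\ol c(b,\theta y))|_{y=0}.$$
Let $\Omega_0\subset\Omega$ be the algebraic closure of $k(b)$, let $R_0=R\cap\Omega_0$, and let $\kappa_0$ be its residue field. If $R_0\neq\Omega_0$, then $\kappa_0$ has transcendence degree $\le d-1$.

Suppose that $\theta=\mu\theta_0$ with $\mu\in R^\times$ and $\theta_0\in\Omega_0$. Then $R_0\neq\Omega_0$. Rescaling $y$ by $\mu$ is an automorphism over $R$ that fixes $\{y=0\}$ pointwise. So $F$ is the base change of $\Psi_{R_0}(\ol c(b,\theta_0y))|_{y=0}$, which is defined over $\kappa_0$.

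Suppose instead that the value of $\theta$ is not in the value group of $R_0$. That group is divisible, so Abhyankar's inequality gives $\kappa=\kappa_0$. We are done if $R_0\ne\Omega_0$. If $R_0=\Omega_0$, then $R$ extends the $\theta$-adic valuation of $\Omega_0(\theta)$, and $\Psi_R$ is the usual functor of nearby cycles. By Sect.~\ref{sss:Verdier}, $F=\ol c(b,0)=0$.
\end{proof}

\ssec{Passing to $\ell$-adic sheaves on stacks}\label{ss:adic}

\sssec{}
Define $\Var_d\subset\Shv(S\times T)^c$ to be the thick subcategory generated by the complexes $K\otimes_{\mathbb Z_\ell}\Lambda$, where $K$ is a constructible $\mathbb Z_\ell$-complex whose reduction lies in $\Var_d(S,T)$. By Nakayama's lemma, $\Var_{-1}=0$. Again, $a\circ c\in\Var_{\dim B}$.

The functors $w$, $i_2^*w\,j_{2!}j_2^*$ and $\on{Cor}$ are exact, are defined over $\mathbb Z_\ell$, and commute with reduction. Hence Corollary \ref{c:var} and Proposition \ref{p:corner} hold with coefficients in $\Lambda$.

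\sssec{}\label{sss:exhaust}
Let $\CY$ be locally AG tame, and fix a smooth atlas of it. A constructible object on $\CY\times\CY$ lies in $\Var_d$ if its pullback to every product of two charts does. For locally closed substacks, and for products with schemes, we use the induced atlas.

\emph{Every finite kernel lies in $\Var_d$ for some $d$.} Indeed, it belongs to the thick subcategory generated by finitely many objects $u_{1*}f_{2!}M$, with $f:X\to\CY$ and $M\in\Shv(U\times X)^c$. Over a chart $T$ of the second factor we have $f_{2!}M=M\circ c$, where $c$ is the $!$-pushforward of $\Lambda$ along $X\times_\CY T\to X\times T$. So $u_{1*}f_{2!}M\in\Var_{\dim X}$ by Corollary \ref{c:var}(a).

\section{Computing the trace of Frobenius}\label{s:Frob}

In this section we prove Theorem \ref{t:B}. By Theorem \ref{t:A}(a), $\CY$ is almost truncatable. All open and closed substacks are taken to be defined over $\Fq$.

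\ssec{Cycles}

\sssec{}
The endomorphism $\Frob^!$ of $\uShv(\CY)$ is invertible (see the proof of \cite[Lemma 5.1.3]{GRV}), and $\Frob_*$ denotes its inverse. The dual of $\Frob_*$ acts on $\colim_U\uShv(U)$ by $\Frob^!$ on each term.

Put $\gamma=(\Frob,\on{id}):\CY\to\CY\times\CY$. This map is a base change of the diagonal, so it is schematic. By Proposition \ref{p:formal} and \cite[Corollary 3.7.10]{GRV}, the complex $\Tr:=\Tr(\Frob_*,\uShv(\CY))$ is the value on $\un$ of the continuous functor on $\bL$ given by
$$K\in\Shv(U\times\CY)\mapsto\on{C}^\cdot_\blacktriangle(U,\gamma^!K).$$
For a finite kernel $K$, the object $\gamma^!K$ is the $*$-extension of a compact object on some $U$. On such kernels the functor is therefore $\on{RHom}(\gamma_!\Lambda,K)$.

\sssec{}
A \emph{cycle} of degree $n$ is a diagram
$$z=\bigl(\gamma_!\Lambda[-n]\xrightarrow{\ \xi\ }K\xrightarrow{\ \epsilon\ }\Delta_*\omega_\CY\bigr)$$
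in the homotopy category, with $K$ a finite kernel. By \eqref{e:unit}, $\epsilon$ is a map $K\to\un$, so $z$ has a class in $H^n(\Tr)$. Every element of $H^n(\Tr)$ arises in this way, because $\un$ is a filtered colimit of finite kernels.

A \emph{morphism} of cycles is a map of kernels compatible with $\xi$ and $\epsilon$. Cycles joined by a zigzag of morphisms are called \emph{equivalent}; they have the same class. Direct sum of cycles corresponds to addition of classes.

\sssec{}
The stack $\CY^{\Frob}$ is the discrete groupoid $\CY(\Fq)$. Restriction to each $U\times U$ defines the local term map
$$\on{LT}:\Tr\to\lim_U\on{C}^\cdot_\blacktriangle(U,\gamma^!\Delta_*\omega_U)\simeq\Funct(\CY(\Fq),\Lambda).$$

For $y\in\CY(\Fq)$, the object $\mathcal G=y_!\Lambda$ is a compact Weil sheaf. It defines a \emph{point cycle} of degree $0$: the kernel is $\mathbb D\mathcal G\boxtimes\mathcal G$, the map $\xi$ is the Weil structure, and $\epsilon$ is the evaluation. By \cite[Sect. 5.3.11 and Corollary 5.5.7]{GRV}, which rest on \cite{GV}, its local term on each $U$ is the trace function of $\mathcal G$. This function is a non-zero multiple of the characteristic function of $y$.

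Theorem \ref{t:B} is therefore a consequence of the next statement.

\begin{prop}\label{p:span}
The classes of point cycles span $\bigoplus_nH^n(\Tr)$.
\end{prop}

\ssec{Removing a stratum}\label{ss:remove}

We may assume that $\CY$ is reduced. Let $W\subset\CY$ be a non-empty quasi-compact open.

\begin{lem}\label{l:stratum}
There are a non-empty open $j:V\to\CY$ contained in $W$ and a map $h:V\to\BA:=\BA^m$, both defined over $\Fq$, with the following property. For the graph $\Gamma=(h,j):V\to\BA\times\CY$ and any schematic map $b$ of algebraic stacks, the natural transformation $\Gamma_{2!}b_{1*}\to b_{1*}\Gamma_{2!}$ is an isomorphism.
\end{lem}

\begin{proof}
By generic flatness of inertia, some non-empty open $V\subset W$ is a gerbe over an integral affine scheme $X$. After shrinking $X$, there is a finite flat surjection $\nu:X'\to X$ that lifts to $s:X'\to V$. Let $c\in\Shv(X'\times\CY)$ be the $!$-pushforward of $\Lambda$ along the graph of $s$. Shrinking $X$ further, we arrange that $c$ is ULA over $X'$ on $X'\times W^+$. Choose a closed embedding $X\subset\BA$; this defines $h$.

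The map $\Gamma$ is a closed embedding into $\BA\times V$. So we need to show that $b_{1*}\Gamma_{2!}$ takes values in objects bounded by $V$. We may assume that $b:S\to S'$ is a map of schemes. Since $s$ is an fppf cover, it is enough to test on the objects $s_{2!}a$, with $a\in\Shv(S\times X')^c$.

We have $\Gamma_{2!}s_{2!}a=\nu_*(a\otimes c)$. Over $W^+$, its pushforward along $b$ is $\nu_*(b_*a\otimes c)$, which is bounded by $V$. Outside $W^+$ the stalks of this pushforward vanish by Lemma \ref{l:many}.
\end{proof}

\sssec{}
Fix such a $V$, with complement $i:Z\to\CY$. For constructible $M$ on $V\times V$ put
$$J_0(M):=\on{Cone}(j_{2!}j_{1*}M\to j_{1*}j_{2!}M).$$

Let $\BP=\BP^m$, let $H=\BP-\BA$, and let $\ol\Gamma:V\to\BP\times\CY$ be the graph of $h$. Consider the map
$$\ol\Gamma_{2!}\ol\Gamma_{1*}M\to\ol\Gamma_{1*}\ol\Gamma_{2!}M.$$
By Lemma \ref{l:stratum} and its Verdier dual, it is an isomorphism over $\BP\times\BP-H\times H$. Denote the common restriction by $M^\circ$. The source is the $!$-extension of $M^\circ$, and the target is its $*$-extension.

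Blow up $H\times H$ in $\BP\times\BP$, and let $E$ be the exceptional divisor. Let $e$ be the embedding into $E$ of its intersection with the strict transform of $H\times\BP$. Take the $*$-extension of $M^\circ$ to the blow-up, and let $\on{Lk}(M)$ be its $*$-restriction to $E\times\CY\times\CY$. Writing $p$ for the projections to $\CY\times\CY$, proper base change gives $J_0(M)\simeq p_*\on{Lk}(M)$. Define
$$J(M):=p_*e^!\on{Lk}(M)\longrightarrow J_0(M).$$
Both objects are supported on $Z\times Z$, since $\ol\Gamma(V)$ is closed in $\BP\times V$.

\begin{lem}\label{l:J}\hfill

\smallskip\noindent{\em(a)} We have $J(\Delta_*\omega_V)=0$, and $J(\gamma_!\Lambda_V)\to J_0(\gamma_!\Lambda_V)$ is an isomorphism.

\smallskip\noindent{\em(b)} If $M$ is compact, then $J(M)$ is a finite kernel.

\smallskip\noindent{\em(c)} If $M\in\Var_d$ with $d\geq 0$, then $J(M)\in\Var_{d-1}$.
\end{lem}

\begin{proof}
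In a product of standard charts, $H\times H$ is given by $f=g=0$. In the chart $f=\lambda g$ of the blow-up, the image of $e$ is $\{\lambda=g=0\}$.

The diagonal of $\BA$ satisfies $f=g$, so its closure misses the image of $e$. The subscheme $\gamma(\BA)$ satisfies $f=g^q$, so its closure meets $E$ inside the image of $e$. This proves (a).

For (b), compactness on each $U\times U$ follows from Sect.~\ref{sss:compact}. The object $\ol\Gamma_{2!}M$ is bounded by $V$. We obtain $J(M)$ from it by finitely many functors that do not involve the second copy of $\CY$. By Lemma \ref{l:many}, $J(M)$ is bounded by a quasi-compact open. The condition in the first variable is Verdier dual to this one, and follows from the other description of $M^\circ$.

For (c), the object $N=\Gamma_{1*}\Gamma_{2!}M$ lies in $\Var_d$ by Corollary \ref{c:var}(a). In the above charts, $e^!\on{Lk}(M)$ is $\on{Cor}(N)$. Now apply Proposition \ref{p:corner}.
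\end{proof}

\sssec{}
Put $\sP=i_{1*}i_1^!$ and $\sQ=i_{2*}i_2^*$. For constructible $K$ on $\CY\times\CY$ there is a natural triangle
$$\sQ\sP K\to\sP\sQ K\to J_0(K|_{V\times V}).$$
Indeed, the first map is an isomorphism if $K$ is supported on $Z\times\CY$ or on $\CY\times Z$. So its cone depends only on $M=K|_{V\times V}$, and may be computed on $K=j_{2!}j_{1*}M$. For this object, $\sQ K=0$ and $\sP K[1]=J_0(M)$.

Define
$$\sigma(K):=\sP\sQ K\underset{J_0(K|_{V\times V})}\times J(K|_{V\times V}).$$
It is supported on $Z\times Z$ and fits into a triangle
\begin{equation}\label{e:sigma}
\sQ\sP K\to\sigma(K)\to J(K|_{V\times V}).
\end{equation}
By Lemmas \ref{l:finite} and \ref{l:J}(b), $\sigma$ preserves finite kernels. It is the identity on objects supported on $Z\times Z$.

\sssec{}
By base change, $\sP\sQ(\gamma_!\Lambda)=\gamma_!i_*\Lambda_Z$ and $\sQ\sP(\Delta_*\omega_\CY)=\Delta_*i_*\omega_Z$. So by Lemma \ref{l:J}(a), $\sigma$ turns the maps
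$$\gamma_!\Lambda\to\gamma_!i_*\Lambda_Z\quad\text{and}\quad\Delta_*i_*\omega_Z\to\Delta_*\omega_\CY$$
into isomorphisms. Applying $\sigma$ to a cycle $z$ and composing with these two maps, we get a cycle $\sigma(z)$ with kernel $\sigma(K)$.

This construction respects morphisms of cycles. If $K$ is supported on $Z\times Z$, then $\xi$ and $\epsilon$ factor through the two maps above, so $\sigma(z)\simeq z$.

\begin{prop}\label{p:move}
If the local term of $z$ vanishes on $V(\Fq)$, then $z$ and $\sigma(z)$ are equivalent.
\end{prop}

\begin{proof}
The functor $K\mapsto\on{C}^\cdot_\blacktriangle(V,\gamma^!(K|_{V\times V}))$ is continuous on $\bL$, and its value on $\un$ is $\Funct(V(\Fq),\Lambda)$. So there is a morphism from $z$ to a cycle $(K',\xi',\epsilon')$ such that $\xi'$ restricts to zero over $V$. This means that the composite of $\xi'$ with $K'\to j_{1*}j_1^*K'$ vanishes. Hence $\xi'$ lifts to $\sP K'$.

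The map $\sP K'\to\Delta_*\omega_\CY$ factors through $\sP(\Delta_*\omega_\CY)=\Delta_*i_*\omega_Z$, and therefore through $\sQ\sP K'$. We obtain a zigzag of cycles with kernels
$$K\to K'\leftarrow\sP K'\to\sQ\sP K'.$$
Thus $z$ is equivalent to a cycle $z_0$ whose kernel is supported on $Z\times Z$. Then $\sigma(z)$ is equivalent to $\sigma(z_0)\simeq z_0$.
\end{proof}

\ssec{Proof of Proposition \ref{p:span}}

\sssec{}
Let $z$ be a cycle with kernel $K$. By Sect.~\ref{sss:exhaust}, $K\in\Var_d$ for some $d$. We argue by induction on $d$. If $d=-1$, then $K=0$.

Let $d\ge0$, and let $K$ be bounded by the quasi-compact open $W$. Consider pairs consisting of a reduced closed substack $\CY_0\subset\CY$ and a cycle $z_0$ with kernel $K_0$, such that:
\begin{itemize}
\item[(i)] the classes of $z$ and $z_0$ agree modulo classes of point cycles;
\item[(ii)] $K_0$ is supported on $\CY_0\times\CY_0$ and lies in $\Var_d$;
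\item[(iii)] the $*$-restriction of $K_0$ to $\CY\times(\CY-W)$ lies in $\Var_{d-1}$.
\end{itemize}
The pair $(\CY,z)$ is one. Since $W$ is Noetherian, we can choose a pair with $\CY_0\cap W$ minimal.

\sssec{}
Suppose that $\CY_0\cap W\ne\emptyset$. The stack $\CY_0$ is again locally AG tame and almost truncatable. By (ii), $z_0$ is the pushforward of a cycle on $\CY_0$, and pushforward respects equivalence of cycles. Apply Sect.~\ref{ss:remove} to $\CY_0$ and its open $\CY_0\cap W$. This gives $V$, $Z=\CY_0-V$ and $\sigma$.

The set $V(\Fq)$ is finite. Adding multiples of point cycles for $y\in V(\Fq)$, we can make the local term of $z_0$ vanish on $V(\Fq)$; in degree $n\ne0$ it vanishes already. The added kernels lie in $\Var_0$, are supported on $\CY_0\times\CY_0$, and are bounded by $W$. So (i)--(iii) persist.

Now consider the pair $(Z,\sigma(z_0))$. It satisfies (i) by Proposition \ref{p:move}. In the triangle \eqref{e:sigma} for $K_0$, the third term lies in $\Var_{d-1}$ by Lemma \ref{l:J}(c). The first term satisfies (ii) and (iii) by Corollary \ref{c:var}. So the pair satisfies (i)--(iii), which contradicts minimality.

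\sssec{}
Hence $\CY_0\cap W=\emptyset$. By (ii) and (iii), $K_0\in\Var_{d-1}$, and the induction hypothesis applies to $z_0$. This proves Proposition \ref{p:span}, and with it Theorem \ref{t:B}. \qed

\end{document}
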